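# Distinguished Varieties, Segre Numbers, and the Condition $W_f$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The principle of specialization of integral dependence of Gaffney and Gassler requires all Segre numbers to be constant in a family. We determine which of them must be kept from dropping: exactly those whose index is the codimension of a distinguished variety of the special member. We then prove that a family of functions with arbitrary critical loci, on any Whitney equisingular family of spaces, satisfies $W_f$ if and only if its Lê numbers and relative polar multiplicities are constant. The analogous converse for the Jacobian ideal on a hypersurface is false; this answers a question of Gaffney and Gassler.

## 0. Introduction

For an ideal of finite colength, the multiplicity governs integral dependence in families. Bernard Teissier [T1] showed that when it is constant, a function which is integral over the ideal on the general fibre is integral on the total space. Terence Gaffney and Robert Gassler [GG, (4.7)] extended this principle of specialization to an arbitrary ideal $I$ on a family of $n$-dimensional spaces. They replace the multiplicity by the Segre numbers $e_1,\dots,e_n$, and ask that all of these be constant. The versions for Noetherian local rings in [PTUV] and [CPU] also involve the whole sequence. Recently Yairon Cid-Ruiz and Dale Cutkosky [CC] showed that components of the exceptional divisor lying over the special fibre force one particular Segre number to jump. Its index, however, is read off from the blowup of the total space, which is the object one is trying to control.

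In this paper we decide from the special member alone which numbers are needed. Let $K$ be the set of codimensions of the distinguished varieties of $I(0)$. Theorem (2.5) says that integral dependence specializes as soon as $e_k$ does not drop for $k\in K$. The other Segre numbers may vary; see (2.6). For every ideal, this set of indices is the smallest possible. If one $k\in K$ is omitted, then by Theorem (2.10) the principle fails for a deformation of some power of $I(0)$, even though no other Segre number drops.

The chief application of the principle is to the condition $W_f$ for a family of functions $f_t$ on $\mathbb C^N$. By [GG, (6.2)], this condition holds if the Lê numbers and relative polar multiplicities of $f_t$ are constant. Constancy is deduced in [GG, (6.3)] only from a stronger hypothesis, the Whitney equisingularity of $V(f)$. Numerical conditions equivalent to $W_f$ are known for isolated singularities on complete intersections [GK], and for a special class of non-isolated ones [G2]. Kevin Houston [Ho] gave a converse to [GG, (6.3)] under assumptions on the strata.

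Theorem (3.6) shows that $W_f$ is always equivalent to the constancy of these numbers. It allows arbitrary critical loci, and in place of $\mathbb C^N$ it allows any Whitney equisingular family of spaces. Moreover, it is enough to test the Lê numbers with index in $K$ and the sum of the polar multiplicities.

One would like more: the same converse for the Segre numbers of the Jacobian ideal on the hypersurface itself, full Whitney equisingularity in place of $W_f$, and no assumption on the ambient family. Section 4 disproves all three statements. The first was left open in [GG, (6.5)(3)].

We owe several ideas to earlier work. Lemma (2.2) is a form, at the level of cycles, of the jump found in [CC]. Our Lê numbers on a singular space follow David Massey's construction of Lê–Vogel numbers; see [BMPS, §6]. The dimension bounds in (3.5) use the Lagrangian method of [HMS] and [LT]. For a smooth ambient space, [GG, (6.5)(1)] sketches, following Adam Parusiński, how a Whitney stratification controls the components of the exceptional divisor. The new point there is that $W_f$ alone controls them.

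The plan is this. Section 1 collects basic facts. Section 2 proves the refined principle and its optimality. Section 3 treats $W_f$, and section 4 contains the counterexamples.

## 1. Segre cycles and distinguished varieties

We fix notation and recall what we need. Spaces are complex analytic germs, represented in small neighborhoods, and $c$ denotes a positive constant.

**(1.1)** *(Integral dependence).* Let $I=(f_1,\dots,f_M)$ be an ideal on $X$ with nowhere dense zero set, and put $|I|=\max|f_i|$. Each of the following conditions is equivalent to $h$ being integral over $I$ [LeT]:

(i) $|h|\le c|I|$.

(ii) On the normalized blowup of $I$, the quotient $h/g$ has no pole, where $g$ is a local generator of $I$.

(iii) Along every arc, the order of $h$ is at least that of $I$. It suffices to test arcs whose general point lies in a given dense Zariski-open set.

We also use the equality $\bar I=\bigcap_r\overline{I+\mathfrak q^r}$ in a Noetherian local ring with maximal ideal $\mathfrak q$ [HS, 6.8.5].

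**(1.2)** *(Segre cycles).* Let $X$ be a variety of dimension $n$. Let $b:B\to X$ be the blowup of $I$, with $B\subset X\times\mathbb P^{M-1}$ and exceptional divisor $D$. General linear combinations $g_i$ of the $f_j$ define hyperplanes $H_i$. Write $H^j=H_1\cdots H_j$. The polar cycles, Segre cycles and Segre numbers of [GG, §2] are
$$P_j(I)=b_*(H^j\cdot B),\qquad \Lambda_k(I)=b_*(H^{k-1}\cdot D),\qquad e_k(I)=\operatorname{mult}_0\Lambda_k(I).$$
Since $b^*\operatorname{div}(g_k)=D+H_k$, we have
$$\operatorname{div}(g_k)\cdot P_{k-1}(I)=P_k(I)+\Lambda_k(I).\tag{1.2.1}$$
The definitions extend linearly to effective cycles $X$, hence to nonreduced spaces of pure dimension. If $0\notin V(I)$, all $e_k$ are zero.

"General" means outside a set of measure zero, so countably many conditions may be imposed at once. By Kleiman's transversality lemma, all our intersections are proper, and all equalities are equalities of cycles.

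**(1.3)** *(Distinguished varieties).* The images in $X$ of the components of $D$ are the *distinguished varieties* of $I$. We denote the set of their codimensions by $K(I)$. It does not change if $I$ is replaced by a power. We need two facts.

(a) *A given irreducible $T\subset V(I)$ of codimension $k$ is distinguished if and only if it is a component of $\Lambda_k(I)$ for general hyperplanes.*

Indeed, a component of $D$ with image $T$ has fibres of dimension at least $k-1$, and $H^{k-1}$ meets each of them. If there is no such component, then the components of $b^{-1}(T)$ that map onto $T$ have dimension at most $n-2$. They are cut down by $H^{k-1}$ to dimension less than $\dim T$.

(b) *The prime ideal of a distinguished variety has the form $\overline{I^a}:h$ for some $a\ge 1$ and some function $h$.*

This holds because these primes are the centers of the Rees valuations of $I$; see [HS, 10.1.3].

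**(1.4)** *(Multiplicities in a family).* Let $Y=(\mathbb C,0)$, with coordinate $t$, and identify $Y$ with $0\times Y\subset\mathbb C^N\times Y$. Let $\Gamma$ be an effective $(i+1)$-cycle with no component in $\{t=0\}$, and let $\Gamma(t)$ denote its fibre cycles.

For a general linear subspace $L\subset \mathbb C^N$ of codimension $i$, consider the curve $\Gamma\cdot(L\times Y)$. Its degree over $Y$ is $\operatorname{mult}_0\Gamma(0)$. The coefficient of $Y$ in it is $\operatorname{mult}_0\Gamma(t)$ for small $t\ne0$. Hence
$$\operatorname{mult}_0\Gamma(t)\le\operatorname{mult}_0\Gamma(0),$$
with equality exactly when this curve is supported on $Y$. The inequality is strict if some component of $\Gamma$ does not contain $Y$.

A statement about all small $t$ can be tested on sequences tending to $0$. So here, and below, we may take our choices to be general for all the fibres under discussion.

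## 2. The specialization of integral dependence

We first compare the Segre cycles of a one-parameter family with those of its special member. The comparison shows that an obstruction to specialization always causes a jump at an index in $K(I(0))$. This gives the principle (2.5) over any base, and a sharper form of the Rees–Böger theorem. The section ends with the proof of optimality.

**(2.1) Setup.** Let $Y=(\mathbb C,0)$. Let $X$ be an effective $(n+1)$-cycle in $\mathbb C^N\times Y$ with no component in $\{t=0\}$. Let $I$ be an ideal whose zero set contains no component of $X(0)$. We write $I(t)$ for the induced ideal on $X(t)$, and $e_k(t)$ for its Segre numbers at $(0,t)$.

A component of $D$ is *vertical* if it lies in $\{t=0\}$. As $b$ is an isomorphism off $D$, we have
$$\operatorname{div}(t)\cdot B=B_0+V.$$
Here $B_0$ is the blowup of the cycle $X(0)$, and $V$ is a sum, with positive coefficients, of all the vertical components.

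**(2.2) Lemma.** *Suppose that the image of every vertical component has codimension at least $k$ in $X(0)$. Then $\Lambda_k(I)$ has no component in $\{t=0\}$, and*
$$\Lambda_k(I(0))=\Lambda_k(I)(0)+b_*(H^k\cdot V).$$
*The components of the last cycle are those images of vertical components that have codimension exactly $k$.*

**Proof.** By the projection formula,
$$P_j(I)(0)=P_j(I(0))+b_*(H^j\cdot V).\tag{2.2.1}$$
For $j=k-1$ the last term is zero, since it is an $(n-k+1)$-cycle supported in dimension at most $n-k$. For the same reason the vertical components contribute nothing to $\Lambda_k(I)$. As the hyperplanes are general, $\Lambda_k(I)$ then has no component in $\{t=0\}$.

Now intersect $P_{k-1}(I)$ with $\operatorname{div}(t)$ and $\operatorname{div}(g_k)$, in both orders. The intersections are proper, so (1.2.1) gives
$$P_k(I)(0)+\Lambda_k(I)(0)=P_k(I(0))+\Lambda_k(I(0)).$$
Comparing with (2.2.1) for $j=k$ yields the formula. Finally, a vertical component whose image has dimension $n-k$ has fibres of dimension at least $k$, and $H^k$ meets all of them. $\square$

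No component of $D$ lies over a single small $t\neq0$. So the lemma, applied at points of $X(t)$, gives $\Lambda_k(I(t))=\Lambda_k(I)(t)$. Under the hypothesis of (2.2), we therefore get from (1.4)
$$e_k(0)\ \ge\ \operatorname{mult}_0\Lambda_k(I)(0)\ \ge\ e_k(t).\tag{2.2.2}$$

**(2.3) Proposition.** *Suppose that some distinguished variety of $I$ does not contain $Y$. Then there is a $k\in K(I(0))$ such that $e_k(0)>e_k(t)$ for all small $t\ne0$.*

**Proof.** Among the distinguished varieties that do not contain $Y$, choose $T$ so that the codimension $k$ of $T\cap X(0)$ in $X(0)$ is least. The image of a vertical component cannot contain $Y$, so (2.2) applies to this $k$. Fix a component $T_0$ of $T\cap X(0)$. It has codimension $k$, and it does not depend on the hyperplanes.

If $T\subset X(0)$, then $T_0=T$ is a component of $b_*(H^k\cdot V)$, and the first inequality in (2.2.2) is strict.

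Otherwise $T$ has codimension $k$ in $X$, so it is a component of $\Lambda_k(I)$ by (1.3)(a). Then $T_0$ is a component of $\Lambda_k(I)(0)$, and the second inequality in (2.2.2) is strict by (1.4).

In both cases, (2.2) shows that $T_0$ is a component of $\Lambda_k(I(0))$ for general hyperplanes. By (1.3)(a) it is distinguished for $I(0)$. Thus $k\in K(I(0))$. $\square$

**(2.4) Lemma.** *Suppose that $h/g$ has a pole along a prime divisor $E$ of the normalized blowup of $I$, and that $E\not\subset\{t=0\}$. Then, for small $t\neq 0$, the restriction $h(t)$ is not integral over $I(t)$ at any point of $X(t)$ in the image of $E$.*

**Proof.** The zero divisor of $h/g$ meets $E$ in dimension at most $n-1$. So for small $t\ne0$ it contains no component of $E(t)$. Hence $g/h$ is holomorphic and zero at a dense set of points of $E(t)$.

The fibre over $t$ of the normalized blowup has pure dimension $n$, and it meets the exceptional divisor in dimension $n-1$. So each of these points is a limit of points of $X(t)-V(I)$. Along such a sequence, $|h|/|I|$ is unbounded. $\square$

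**(2.5) Theorem** (The principle of specialization). *Let $Y$ be any reduced germ, and let $X\subset\mathbb C^N\times Y$ be a subspace whose fibres have pure dimension $n$. Let $I$ be an ideal whose zero set is nowhere dense in each fibre, and let $h\in\mathcal O_{X,0}$. Let $U\subset Y$ be a Zariski-open set with dense preimage in $X$. Suppose that, for all $t\in U$, the germ of $h(t)$ at $(0,t)$ is integral over $I(t)$, and*
$$e_k(t)\ge e_k(0)\qquad\text{for all }k\in K(I(0)).$$
*Then $h$ is integral over $I$.*

**Proof.** Suppose not. Choose an arc $\phi$ in $X$, with general point over $U$, along which $h$ has smaller order than $I$. Let $\psi:(\mathbb C,0)\to Y$ be its projection, with parameter $s$. Pull $X$ back by $\psi$, and divide the structure sheaf by its $s$-torsion. The result is a flat family $X'$ of pure dimension $n+1$. The arc lifts to $X'$, so $h$ is not integral over $I$ on $X'$.

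For $s\ne0$ we have $X'(s)=X(\psi(s))$, while $X'(0)\le X(0)$ as cycles. So passing from $X(0)$ to $X'(0)$ can only shrink the set $K$ and lower the Segre numbers. By (2.3), every distinguished variety of $I$ on $X'$ contains the parameter axis.

Now $h/g$ has a pole along some prime divisor, and the image of this divisor is distinguished. By (2.4), $h$ is not integral over $I$ at the origin of $X'(s)$ for small $s\neq0$. This contradicts the hypothesis. $\square$

**(2.6) Remark.** (1) If $X\to Y$ is open, any dense $U$ will do. The same is true if all Segre numbers are constant on $Y$, so (2.5) contains [GG, (4.7)]. To see this, take any $t_0\in Y$ with $I(t_0)$ proper, and form $X'$ from an arc leading from $t_0$ into $U$. By (2.3) and (2.2.2), the Segre numbers of $X'(0)$ are at least those of $X(t_0)$. Every component of the germ $X(t_0)$ has a nonzero Segre number, so $X'(0)=X(t_0)$ as cycles. Hence $h(t_0)$ is integral over $I(t_0)$, and we may take $U=Y$.

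(2) The hypothesis of (2.5) is strictly weaker than constancy. On $\mathbb C^3\times\mathbb C$, let $I=z\cdot J$ with $J=(x^2+ty,\,y^2,\,z)$. Then $K(I(0))=\{1,3\}$. For general $g_i\in J(t)$, the Segre cycles are
$$[V(z)],\qquad [V(z,g_1)],\qquad [V(z,g_1,g_2)]+[V(g_1,g_2,g_3)].$$
So the Segre numbers are $(1,2,8)$ for $t=0$, and $(1,1,8)$ for $t\ne0$.

**(2.7) Corollary.** *Let $I\subset J$ be ideals on a germ of pure dimension, with $V(I)$ nowhere dense. Then $\bar I=\bar J$ if and only if $e_k(I)\le e_k(J)$ for all $k\in K(I)$.*

**Proof.** For sufficiency, apply (2.5) to $I+tJ$, and set $t=0$. Necessity is part of [GG, (4.9)]. $\square$

A related criterion in [PTUV, §5] uses, in place of the Segre numbers, the parts of them contributed by the distinguished varieties.

Our condition becomes necessary as well as sufficient if we also count the points that move away from the parameter axis. In Setup (2.1), let $L$ be a general linear subspace of codimension $n-k$. Let $\hat e_k$ be the number of points of $\Lambda_k(I(t))\cdot L$, counted with multiplicity, that tend to $0$ with $t$.

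**(2.8) Corollary.** *In Setup (2.1), the following are equivalent.*

*(i) $\hat e_k=e_k(0)$ for all $k\in K(I(0))$.*

*(ii) For all $a\geq1$, a function $h$ is integral over $I^a$ whenever $h(t)$ is integral over $I(t)^a$ at all points of $X(t)$ near $0$, for all small $t\neq0$.*

**Proof.** Under the hypothesis of (2.2), $\hat e_k$ is the middle term of (2.2.2). If there is no vertical component, then (i) follows from (2.2), and (ii) from (2.4).

Otherwise, let $T$ be an image of a vertical component of least codimension $k$ in $X(0)$. As in (2.3), we have $k\in K(I(0))$ and $e_k(0)>\hat e_k$, so (i) fails. By (1.3)(b), some $h$ is integral over some $I^a$ off $T$ but not at $0$, so (ii) fails. $\square$

We turn to optimality. Let $X_0$ be reduced of pure dimension $n$. For ideals $A\subset J$ on $X_0$ with $V(A)$ nowhere dense, let $\operatorname{NI}(A,J)$ be the analytic set of points at which $J$ is not integral over $A$.

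**(2.9) Lemma.** *If $\operatorname{NI}(A,J)$ has codimension at least $j$, then $e_j(A)\ge e_j(J)$. The inequality is strict if the codimension equals $j$.*

**Proof.** Consider $I=A+tJ$ on $X_0\times Y$. By (2.2) and (2.2.2), it is enough to show that $\operatorname{NI}(A,J)$ is the union of the images of the vertical components.

Away from $\operatorname{NI}(A,J)$, the blowup of $I$ is finite over $\operatorname{Bl}_AX_0\times Y$. A vertical component would there map finitely into the exceptional divisor of $\operatorname{Bl}_AX_0$, whose dimension is too small.

Conversely, suppose that $(x,0)$ is not in the image of a vertical component. Then $t$ has order zero along every exceptional prime divisor whose image contains $(x,0)$. Since $tJ\subset I$, the ideal $J$ is integral over $I$ at $(x,0)$. Hence it is integral over $A$ at $x$. $\square$

**(2.10) Theorem** (No index can be omitted). *Let $I_0$ be an ideal on $X_0$ with nowhere dense zero set, and let $k\in K(I_0)$. Then there are an ideal $I$ on $X_0\times(\mathbb C,0)$, with $I(0)$ a power of $I_0$, and a function $h$ not integral over $I$, such that for $t\ne0$*
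$$h(t)\in I(t)\qquad\text{and}\qquad e_j(t)\ge e_j(0)\ \text{ for all }j\ne k.$$

**Proof.** We construct a power $A$ of $I_0$ and an ideal $J\supset A$, not integral over $A$, with $e_j(J)\ge e_j(A)$ for $j\ne k$. Then $I=A+tJ$ and a suitable $h\in J$ will do.

(i) *The indices below $k$.* Let $T$ be distinguished of codimension $k$, with prime ideal $\mathfrak p=\overline{I_0^a}:h_0$. Then $h_0$ is integral over $I_0^a$ off $T$, and $v(h_0)<a\,v(I_0)$ for some Rees valuation $v$ centered on $T$. Choose a nonzerodivisor $g_0\in I_0$. For large $m$ put
$$A=I_0^{am},\qquad h_1=g_0h_0^m,\qquad J_0=A+(h_1).$$
Then $v(h_1)<v(A)$, so $\operatorname{NI}(A,J_0)=T$. Moreover, $|h_1|\le c|I_0||A|$ locally on $X_0-T$.

Over $X_0-T$, the blowup of $J_0$ is finite and bimeromorphic over that of $A$, and its exceptional divisor is the pullback of that of $A$. By the last inequality, the homogeneous coordinate belonging to $h_1$ vanishes on the support of this divisor. So on this support, general hyperplanes for $J_0$ are pullbacks of general hyperplanes for $A$. By the projection formula, $\Lambda_j(J_0)=\Lambda_j(A)$ off $T$. For $j<k$ these cycles have dimension greater than $\dim T$, so they are equal. Thus $e_j(J_0)=e_j(A)$ for $j<k$.

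(ii) *The indices above $k$.* Choose linear forms $\ell_1,\dots,\ell_{n-k}$ such that $T_i=T\cap V(\mathfrak a_i)$ has codimension $k+i$, where $\mathfrak a_i=(\ell_1,\dots,\ell_i)$. Put
$$J_i=A+\mathfrak a_1^{r_1}\cdots\mathfrak a_i^{r_i}h_1,$$
with exponents to be chosen one after the other. Since $\operatorname{NI}(J_i,J_{i-1})\subset T_i$, Lemma (2.9) gives $e_j(J_i)\ge e_j(J_{i-1})$ for $j\le k+i$.

As $r_i$ grows, the ideals $J_i$ form a decreasing chain whose members have the same integral closure off $T_i$. Let $\mathfrak q$ be the prime of a component of $T_i$. The integral closures of the localizations at $\mathfrak q$ cannot stabilize. Indeed, the stable value would lie in
$$\bigcap_r\overline{(A+\mathfrak q^r)_{\mathfrak q}}=\overline{A_{\mathfrak q}}.$$
Localizing further at $\mathfrak p$, where $J_i=J_0$, we would contradict $\operatorname{NI}(A,J_0)=T$.

By (2.9), the number $e_{k+i}(J_i)$ is therefore nondecreasing in $r_i$, and increases infinitely often. Choose $r_i$ so that $e_{k+i}(J_i)\ge e_{k+i}(A)$.

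The ideal $J=J_{n-k}$ now satisfies all the required inequalities. It agrees with $J_0$ at $\mathfrak p$, so it is not integral over $A$. $\square$

## 3. Condition $W_f$

We express $W_f$ as an integral dependence relation on a translate of the conormal space. Lemma (3.4) turns the constancy of our invariants into bounds on the dimensions of certain sets of limits. Proposition (3.5) derives these bounds from $W_f$. Together with (2.3), they give the equivalence (3.6).

**(3.1) Setup.** Let $Y=(\mathbb C^p,0)$, identified with $0\times Y$ in $\mathbb C^N\times Y$, and use coordinates $(z,t)$. Let $Z\subset\mathbb C^N\times Y$ be reduced, of pure dimension, and *Whitney equisingular* along $Y$; that is, $Y$ is a stratum of a Whitney stratification of $Z$. The case of [GG] is $Z=\mathbb C^N\times Y$. Near $0$, every stratum is submersive over $Y$. Let $Z^\circ$ be the union of the open strata.

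Let $f$ be a holomorphic function on $\mathbb C^N\times Y$ that vanishes on $Y$, but on no component of $Z(0)$. Write $f_t=f|Z(t)$. By the semicontinuity of fibre dimension, no $f_t$ is constant on a component of $Z(t)$.

Let $T^*_Z$ be the conormal space of $Z$, and write its covectors as $\eta\cdot dz+\tau\cdot dt$. We use two consequences of the Whitney conditions [T2, V.1.2]:

- On $T_Z^*$ we have $|\tau|\le c|z||\eta|$.
- Over a point of a stratum $S$ that is not open in $Z$, the fibre of $T^*_Z$ has dimension less than the codimension of $S$ in $\mathbb C^N\times Y$.

By the first, forgetting $\tau$ is a finite map of $T^*_Z$ onto an analytic cone $C$ of pure dimension $N+p$. By the second, the part of the fibre $C(t)$ over such a stratum $S$ has dimension less than $N$. So $C(t)$ has pure dimension $N$, and its part over $Z^\circ$ is dense. Thus $C(t)$ is the conormal space of $Z(t)$. Put
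$$X=\{(z,t,\xi):(z,t,\xi-d_zf)\in C\},\qquad I=(\xi_1,\dots,\xi_N)\mathcal O_X.$$
The part $X^\circ$ of $X$ over $Z^\circ$ is smooth over $Y$, and dense in every fibre. On it there is a unique holomorphic map $h=(h_1,\dots,h_p)$ such that
$$df=\xi\cdot dz+h\cdot dt.\tag{3.1.1}$$
The covector $(\xi,h)-df$ is conormal to $Z$, and $\partial f/\partial t$ vanishes on $Y$. Hence
$$|h|\le c|z|(1+|\xi|).\tag{3.1.2}$$

Condition $W_f$ holds at $0$ if the distance from $Y$ to the tangent space of the level set of $f|Z$ is at most $c|z|$, at the regular points $(z,t)$ of $f|Z^\circ$ near $0$. The multiples of the covectors $(\xi,h)$ are dense among those that annihilate these tangent spaces. So $W_f$ is equivalent to
$$|h|\le c|z||\xi|\quad\text{on }X^\circ.\tag{3.1.3}$$
By (3.1.2), this is a condition only on the germ of $X$ at $(z,t,\xi)=0$.

Below we use only these properties of $C$, $X$, $X^\circ$ and $h$. They persist after base change by an arc $\psi$ in $Y$, with $h\cdot\psi'$ in place of $h$. So does (3.1.3).

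**(3.2)** *(The invariants).* The *Lê numbers* of $f_t$ are the Segre numbers
$$\lambda_k(f_t)=e_k(I(t)),\qquad k=1,\dots,N,$$
computed on $X(t)$ at $z=\xi=0$. We put $K(f_0)=K(I(0))$.

Let $R_t\subset\mathbb C^N\times\check{\mathbb P}^{N-1}$ be the closure of the set of pairs $(z,[\xi])$ with $(z,\xi)\in X(t)$ and $\xi\neq0$. It is the relative conormal space of $f_t$, and has dimension $N$. Let $\pi$ be the projection that forgets $[\xi]$. The *relative polar multiplicities* of $f_t$ are
$$m_j(f_t)=\operatorname{mult}_0\pi_*(H^j\cdot R_t),\qquad j=0,\dots,N-1.$$

These numbers depend only on the member $(Z(t),f_t)$. If $Z=\mathbb C^N\times Y$, then $X(t)$ is the graph of $df_t$ and $I(t)$ is the Jacobian ideal, so they are the numbers of [GG, (6.1)].

In (3.3)–(3.5) we take $p=1$. Let $R\subset\mathbb C^N\times Y\times\check{\mathbb P}^{N-1}$ be formed from $X$ as $R_t$ is from $X(t)$. The exceptional divisor $D$ of $I$ lies over $\xi=0$, so its components may be viewed as subvarieties of $R$.

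**(3.3) Lemma.** *If $D$ has no vertical component, then $R(t)=R_t$ as cycles, for all small $t$.*

**Proof.** Let $\hat X$ be the closure of $X$ in $\mathbb C^N\times Y\times\mathbb P^N$. As $X$ is a translate of a cone, $\hat X(t)$ is the closure of $X(t)$. The blowup of $\hat X$ along $\xi=0$ maps properly onto $R$. By hypothesis, its fibre over $t$ has no component in $D$, so this fibre is the strict transform of $\hat X(t)$. Hence $R(t)=R_t$ as sets. At a general point of $R_t$ the map $R\to Y$ is a submersion, so all multiplicities are one. $\square$

For a subvariety $\Gamma$ of $\mathbb C^N\times Y\times\check{\mathbb P}^{N-1}$, let $\tilde\Gamma$ be its blowup along $z=0$. Let
$$\mathcal A(\Gamma)\subset\mathbb P^{N-1}\times\check{\mathbb P}^{N-1}$$
be the fibre of $\tilde\Gamma$ over $(z,t)=0$. It is the set of limits of the pairs $([z],[\xi])$.

**(3.4) Lemma.** *Let $\Gamma$ have pure dimension $r+1$, with no component in $\{t=0\}$ or in $\{z=0\}$. For $0\le j\le r$, put $\mu_j(t)=\operatorname{mult}_0\pi_*(H^j\cdot\Gamma(t))$. Then $\mu_j(t)\le\mu_j(0)$ for small $t\neq0$. Equality holds for all $j$ if and only if $\dim\mathcal A(\Gamma)<r$.*

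**Proof.** Put $P=\pi_*(H^j\cdot\Gamma)$, and let $L\subset\mathbb C^N$ be general of codimension $r-j$. By (1.4), the inequality holds, and it is an equality exactly when $P\cap(L\times Y)\subset Y$. Write $\Pi=\mathbb P(L)\times(H_1\cap\dots\cap H_j)$.

If $\dim\mathcal A(\Gamma)<r$, then $\Pi$ misses $\mathcal A(\Gamma)$. By properness it misses $\tilde\Gamma$ over a neighborhood of the origin, and so $P\cap(L\times Y)\subset Y$.

Suppose that $\dim\mathcal A(\Gamma)=r$. Then for some $j$, the general $\Pi$ meets $\mathcal A(\Gamma)$. Through a point of intersection there is a curve in $\tilde\Gamma\cap\Pi$. The exceptional divisor of $\tilde\Gamma$ has dimension $r$, so it meets $\Pi$ in isolated points. Hence the image of our curve is a curve through the origin in $L\times Y$, different from $Y$.

The components of $H^j\cdot\Gamma$ contracted by $\pi$ have images of dimension at most $r-j$. Outside $Y$, these images meet $L\times Y$ in isolated points. So the curve lies in $P$, and $\mu_j(t)<\mu_j(0)$. $\square$

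Let $Q=\{([w],[\xi]):\xi\cdot w=0\}$ be the incidence variety. The form $\xi\cdot dw$ defines a contact structure on $Q$, so its integral subvarieties have dimension at most $N-2$. Likewise, the integral subvarieties of $\xi\cdot dz$ in $\mathbb C^N\times\check{\mathbb P}^{N-1}$ have dimension at most $N-1$.

**(3.5) Proposition.** *Suppose that $W_f$ holds at $0$.*

*(i) No component $\Gamma$ of $D$ is vertical, and $\mathcal A(\Gamma)\subset Q$ for each of them.*

*(ii) $\dim(\mathcal A(R)\cap Q)\le N-2$.*

**Proof.** (i) Let $E$ be a prime divisor over $\Gamma$ in the normalized blowup of $I$, and let $g$ be a local generator of $I$. Write $\xi=g\xi'$ and $h=gh'$. Then $\xi'$ is nowhere zero. By (3.1.3) and normality, $h'$ is holomorphic, with $|h'|\le c|z|$. Put
$$\alpha=\xi'\cdot dz+h'\,dt,\qquad\text{so that}\quad df=g\alpha.$$
Thus $f$ is constant on $E$. Near a general point of $E$ we can write $f=\text{const}+u^q$, with $u$ a reduced equation of $E$. Then $\alpha$ is a holomorphic multiple of $du$. Hence $\alpha$ restricts to zero on $E$.

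If $\Gamma$ were vertical, it would be an integral subvariety of $\xi\cdot dz$. This is impossible, since $\dim\Gamma=N$.

A point $([w],[\xi_0])$ of $\mathcal A(\Gamma)$ is the limit of $([z],[\xi'])$ along an arc in $E$ whose general point is smooth. On this arc $\xi'\cdot\dot z=-h'\dot t$. The right side has order at least $\operatorname{ord}z$. But $\dot z$ has order $\operatorname{ord}z-1$, and its leading coefficient is proportional to $w$. Therefore $\xi_0\cdot w=0$.

(ii) Let $\mathcal A_1$ be a component of $\mathcal A(R)\cap Q$. The closure of the graph of $([z],[\xi])$ over $\hat X$ maps properly onto $\tilde R$. Blow up the preimage of $\mathcal A_1$ in it, and normalize. We obtain a prime divisor $E$ that maps onto $\mathcal A_1$. The functions $z$, $t$ and $f$ vanish on $E$.

At a general point of $E$, choose coordinates $(u,v_1,\dots,v_N)$ with $E=\{u=0\}$ and $f=u^q$. Write $z=u^aw$ and $\xi=u^{a'}\xi'$, where $a'\in\mathbb Z$, and $w$, $\xi'$ are holomorphic and nowhere zero. By (3.1.3), we have $h=u^{a+a'}h'$ with $h'$ holomorphic. Evaluating (3.1.1) on $\partial/\partial v_i$ gives
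$$\xi'\cdot\frac{\partial w}{\partial v_i}+h'\,\frac{\partial t}{\partial v_i}=0.$$
The second term vanishes on $E$, because $t$ does. So $\mathcal A_1$ is an integral subvariety of $Q$. $\square$

**(3.6) Theorem.** *In Setup (3.1), the following conditions are equivalent.*

*(i) $W_f$ holds at $0$.*

*(ii) All Lê numbers $\lambda_k(f_t)$ and all relative polar multiplicities $m_j(f_t)$ are constant near $0$.*

*(iii) For all $t$ near $0$ in a dense Zariski-open subset $U$ of $Y$,*
$$\lambda_k(f_t)\ge\lambda_k(f_0)\ \text{ for }k\in K(f_0),\qquad\text{and}\qquad \sum_jm_j(f_t)\ge\sum_jm_j(f_0).$$

**Proof.** Assume (i). The setup and condition $W_f$ then hold at every point of a ball in $Y$. Restricting to lines, we need only prove local constancy at $0$ when $p=1$.

By (3.5)(i), there is no vertical component. So, writing $D=\sum n_\Gamma\Gamma$, we get from (2.2)
$$\lambda_k(f_t)=\sum_\Gamma n_\Gamma\operatorname{mult}_0\pi_*(H^{k-1}\cdot\Gamma(t)).$$
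A component contained in $\{z=0\}$ equals $Y\times\check{\mathbb P}^{N-1}$, and its contribution is constant. For any other component, $\mathcal A(\Gamma)\subset\mathcal A(R)\cap Q$ has dimension at most $N-2$ by (3.5). Its contribution is then constant by (3.4), with $r=N-1$.

Since $Q$ is an ample divisor, (3.5)(ii) also gives $\dim\mathcal A(R)\le N-1$. By (3.3) and (3.4), with $r=N$, the numbers $m_j(f_t)$ are constant. This proves (ii), and (ii) plainly implies (iii).

Assume (iii). Condition $W_f$ holds on a dense Zariski-open subset of $Y$ [HMS, 5.1], so we may suppose that it holds at every point of $U$. By (3.1.2), $h$ is holomorphic on the normalization of $X$.

Suppose that $W_f$ fails at $0$. Then some $h_i$ has smaller order than the ideal $(z)I$ along an arc through the origin of $X$, with general point in $X^\circ$ and over $U$. Pull the family back by the projection of this arc to $Y$. We obtain a one-parameter family $X'$, with parameter axis $Y'$ and relative conormal space $R'$.

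By (2.3), every distinguished variety of $I$ on $X'$ contains $Y'$. In particular (3.3) applies. By (3.4), no $m_j$ is larger on the general fibre than on the special one. The hypothesis on the sum forces equality for all $j$. Hence
$$\dim\mathcal A(R')<N.\tag{3.6.1}$$

The pullback of $h_i$ is locally bounded, so it is holomorphic on the normalization of $X'$. It is not integral over $(z)I$, because the arc lifts. Thus $h_i/g$ has a pole along some prime divisor $E$ of the normalized blowup of $(z)I$, whose image $T\subset X'$ contains the origin.

By (3.1.2), we have $T\subset\{\xi=0\}$. Since $W_f$ holds over $U$, the set $T$ does not contain $Y'$. If $T\not\subset\{z=0\}$, then $T$ is a distinguished variety of $I$, which we have excluded. So $T$ is a proper subset of $Y'$, namely the origin. Then $E$ maps finitely into $\mathcal A(R')$. As $\dim E=N$, this contradicts (3.6.1). $\square$

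**(3.7) Corollary.** *Let $Z\to Y$ be a family of isolated complete intersection singularities along the section $Y$, with $Z-Y$ smooth over $Y$. Let $f$ be as in (3.1), with arbitrary critical locus. Then $W_f$ holds at $0$ if and only if the numbers $\lambda_k(f_t)$ and $m_j(f_t)$, and the Milnor numbers of $Z(t)$ and of its general plane sections, are all constant.*

**Proof.** The constancy of the Milnor numbers is equivalent to the Whitney conditions for $(Z-Y,Y)$ [G1]. Condition $W_f$ implies these Whitney conditions, since the tangent spaces of the level sets lie in those of $Z$. So under either hypothesis we are in Setup (3.1), and (3.6) applies. $\square$

## 4. The Whitney conditions

We now show that Theorem (3.6) cannot be extended in the three directions named in the introduction.

For a family of hypersurfaces $X=V(f)$, one can take the Segre numbers of the Jacobian ideal of $f_t$ on $X(t)$, rather than on the ambient space. In [GG, (6.5)(3)] the authors describe a hypothetical Whitney equisingular family of surfaces in which these numbers vary, and ask whether such a family exists. It does.

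**(4.1) Proposition.** *The family of surfaces in $\mathbb C^3$ defined by*
$$f_t=(z-ty^2)(z^2-x^4-y^4)$$
*is Whitney equisingular along the parameter axis $Y$. The Segre numbers $(e_1,e_2)$ of the Jacobian ideal on $X(t)$ are $(8,24)$ for $t=0$, and $(8,20)$ for small $t\ne0$.*

**Proof.** Let $X_1$ and $X_2$ be the zero sets of the two factors. Then $X_1$ is a manifold containing $Y$, and $X_2$ is the product of $Y$ with an isolated singularity.

On $X_1$ the second factor restricts to $-(x^4+(1-t^2)y^4)$. So $X_1\cap X_2$ consists of four smooth surfaces
$$S_i=\{x=\gamma_i(t)y,\ z=ty^2\}.$$
They contain $Y$ and are disjoint off $Y$. Along $S_i-Y$, the two components cross normally. Hence $Y$, the $S_i-Y$, $X_1-X_2$ and $X_2-X_1$ form a Whitney stratification.

Segre numbers are additive over components. On $X_1(t)$ the Jacobian ideal is generated by a quartic form, and contributes $(4,0)$. On $X_2(t)$ it equals $(z-ty^2)\cdot(z,x^3,y^3)$, and the four curves $S_i(t)$ contribute $4$ to $e_1$.

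The polar curve on $X_2(t)$ is given by $z=ax^3+by^3$, with $a,b$ general. It has four smooth branches, tangent to the lines $z=x^4+y^4=0$. On each branch, $x$ and $y$ have order $1$. Both $z$ and a second general element of $(z,x^3,y^3)$ have order $3$. The factor $z-ty^2$ has order $3$ if $t=0$, and order $2$ otherwise. By (1.2.1), $e_2$ equals $4(3+3)$ in the first case and $4(2+3)$ in the second. $\square$

The geometry is the one anticipated in [GG]. In the blowup of $X_2$, the component of the exceptional divisor over $S_i$ is the closed graph of
$$[z:x^3:y^3]=[t:\gamma_i^3y:y].$$
So it contains a line over the origin. This line is hidden inside the part of the divisor over $Y$, which is a product with $Y$.

**(4.2) Example.** For one-parameter families of surfaces in $\mathbb C^3$, the conditions of (3.6) imply Whitney equisingularity [GG, (6.6)]. The examples of Javier Fernández de Bobadilla [FB] show that constant Lê numbers do not imply it in general. In fact $W_f$ itself fails to imply it, already for threefolds singular along a line.

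Start from the family of Briançon–Speder type [BS]
$$g_u=x^3+uxy^3+y^4z+z^9,$$
and put $f_t(x,y,z,w)=g_{tw}(x,y,z)$. Give $x,y,z$ the weights $3,2,1$. For small $u$, the partial derivatives of $g_u$ vanish together only at $0$. They have weighted degrees $6,7,8$, while $xy^3$ has degree $9$. So $|xy^3|\le c|dg_u|$. As $\partial f/\partial t=wxy^3$, condition $W_f$ holds, and all the numbers in (3.6) are constant.

Suppose that $V(f)$ were Whitney equisingular along $Y$. Consider the stratum through the point $x=y=z=t=0$, $w=w_0$, for small $w_0\ne0$. It lies in the singular locus $\{x=y=z=0\}$ and is submersive over $Y$. So it contains nearby points with $tw\ne0$.

By [GG, (6.3)], applied along this stratum, the Milnor number of a general plane curve section of the transverse slice is constant. But this curve has principal part $x^3+by^5$ when $t=0$, and $x^3+twxy^3$ when $tw\ne0$. The Milnor numbers are $8$ and $7$, a contradiction.

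**(4.3) Example.** Without an assumption on the ambient family, no invariants of the members can characterize $W_f$. For $a=1,2$, let $Z_a=\{xy=t^az^2\}$, and let $f=z$. The members over $t=0$ coincide. Over each $t\ne0$ they are isomorphic, by rescaling $x$.

On $Z_2$, the covectors conormal to the level sets of $f$ are
$$\alpha\,dz+\beta\,(y\,dx+x\,dy-2t^2z\,dz-2tz^2\,dt).$$
Since $|tz^2|=|z||xy|^{1/2}$, condition $W_f$ holds.

On $Z_1$, the covector $dt$ is conormal at the smooth points with $x=y=t=0$ and $z\ne0$. So $W_f$ fails.

## References

[BMPS] J.-P. Brasselet, D. Massey, A. J. Parameswaran and J. Seade, *Euler obstruction and defects of functions on singular varieties*, J. London Math. Soc. **70** (2004), 59–76.

[BS] J. Briançon and J.-P. Speder, *La trivialité topologique n'implique pas les conditions de Whitney*, C. R. Acad. Sci. Paris **280** (1975), 365–367.

[CC] Y. Cid-Ruiz and S. D. Cutkosky, *Intersection product formulas and integral dependence*, arXiv:2611.06370.

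[CPU] Y. Cid-Ruiz, C. Polini and B. Ulrich, *Multidegrees, families, and integral dependence*, arXiv:2405.07000.

[FB] J. Fernández de Bobadilla, *Answers to some equisingularity questions*, Invent. Math. **161** (2005), 657–675.

[G1] T. Gaffney, *Multiplicities and equisingularity of ICIS germs*, Invent. Math. **123** (1996), 209–220.

[G2] T. Gaffney, *The multiplicity of pairs of modules and hypersurface singularities*, arXiv:math/0509045.

[GG] T. Gaffney and R. Gassler, *Segre numbers and hypersurface singularities*, J. Algebraic Geom. **8** (1999), 695–736; numbering as in arXiv:alg-geom/9611002.

[GK] T. Gaffney and S. Kleiman, *Specialization of integral dependence for modules*, Invent. Math. **137** (1999), 541–574.

[HMS] J.-P. Henry, M. Merle and C. Sabbah, *Sur la condition de Thom stricte pour un morphisme analytique complexe*, Ann. Sci. École Norm. Sup. **17** (1984), 227–268.

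[Ho] K. Houston, *Equisingularity of families of hypersurfaces and applications to mappings*, arXiv:0803.1756.

[HS] C. Huneke and I. Swanson, *Integral Closure of Ideals, Rings, and Modules*, Cambridge Univ. Press, 2006.

[LeT] M. Lejeune-Jalabert and B. Teissier, *Clôture intégrale des idéaux et équisingularité*, Ann. Fac. Sci. Toulouse **17** (2008), 781–859.

[LT] Lê Dũng Tráng and B. Teissier, *Limites d'espaces tangents en géométrie analytique*, Comment. Math. Helv. **63** (1988), 540–578.

[PTUV] C. Polini, N. V. Trung, B. Ulrich and J. Validashti, *Multiplicity sequence and integral dependence*, Math. Ann. **378** (2020), 951–969.

[T1] B. Teissier, *Cycles évanescents, sections planes et conditions de Whitney*, Astérisque **7–8** (1973), 285–362.

[T2] B. Teissier, *Variétés polaires II: multiplicités polaires, sections planes, et conditions de Whitney*, Lecture Notes in Math. **961**, Springer, 1982, 314–491.
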